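\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Birational geometry of powers of Fano varieties}
\vspace{0.8cm}

\begin{quote}
{\small\centerline{\bf Abstract}
All powers $F^k$ of a birationally superrigid Fano variety $F$ are
birationally rigid if and only if its global log canonical threshold
is at least 1. Sufficiency is a theorem of Pukhlikov. We prove
necessity in a strong form. If $\lct(F)<1$, then for large $k$ the
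variety $F^k$ is birational to a $\Q$-factorial terminal Fano variety
of Picard number one, whose index grows linearly with $k$. It is also
fibered into rationally connected varieties over projective spaces of
linearly growing dimension. These fibrations exist for every log
terminal Fano variety with $\lct<1$. The proof combines the minimal
model program with inversion of adjunction on a product of cones at
infinity.}
\end{quote}

\section*{Introduction}

\subsection{Powers of Fano varieties}

The ground field is $\mathbb C$. By a {\it Fano variety} we mean a
projective variety $F$ of positive dimension with klt singularities
and ample class $H=-K_F$. We call it a {\it Fano--Mori variety} if it
is also $\Q$-factorial and terminal, with Picard number one. The {\it
global log canonical threshold} of $F$ is
$$
\lct(F)=\sup\{t\mid (F,tD)\mbox{ is log canonical for all effective }
D\sim_\Q H\}.
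$$

Pukhlikov [18] discovered that birational superrigidity passes from
Fano varieties to their direct product, provided that every factor
has $\lct\geq 1$. This is his condition $(L)$. He conjectured that the
condition can be dropped [18, Conjecture 1].

We show that it cannot be dropped for any variety: {\it every}
birationally rigid Fano--Mori variety that violates $(L)$ has
non-rigid powers. The value $\lct=1$ separates two opposite kinds of
behaviour. For a superrigid $F$ with $\lct(F)\geq1$, the only
rationally connected fibrations on $F^k$ are the projections. If
$\lct(F)<1$, then $F^k$ behaves for large $k$ like a Fano variety of
high index.

\subsection{Thresholds of canonical adjunction}

We use the definitions of [18]. Let $X$ be a $\Q$-factorial rationally
connected projective variety, and $\Sigma$ a movable linear system on
$X$, that is, one of positive dimension without fixed components. Put
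$$
c(\Sigma)=\sup\{t\geq0\mid \Sigma+tK_X\mbox{ is pseudoeffective}\},
\qquad c_{\rm virt}(\Sigma)=\inf_{W\to X}c(\Sigma_W).
$$
Here $W$ runs over the resolutions of $X$, and $\Sigma_W$ is the strict
transform. The number $c_{\rm virt}(\Sigma)$ is a birational invariant,
and $0\leq c_{\rm virt}(\Sigma)\leq c(\Sigma)$.

{\bf Definition 1.} We call $X$ {\it birationally rigid} if every
movable system $\Sigma$ is carried by some $\chi\in\Bir X$ to a system
with $c=c_{\rm virt}$. If $\chi={\rm id}$ always works, then $X$ is
{\it birationally superrigid}.

A {\it rationally connected fibration} on $X$ is a dominant rational
map whose general fiber is irreducible and rationally connected. It is
{\it non-trivial} if the base and the fiber have positive dimension.
In that case a movable system pulled back from the base has
$c_{\rm virt}=0$ [18, Remark 2]. Hence a birationally rigid
Fano--Mori variety has no non-trivial rationally connected fibration.

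Let $F$ be a Fano--Mori variety. A resolution of $F$ has irregularity
zero, so $\Cl(F^k)=(\Cl F)^{\oplus k}$. Thus $F^k$ is $\Q$-factorial.
A movable system on it has class $n_1H_1+\dots+n_kH_k$, where $H_i$ is
the pull-back of $H$ from the $i$-th factor and $n_i\geq0$, and
\begin{equation}\label{min}
c(\Sigma)=\min\{n_1,\dots,n_k\}.
\end{equation}

For a prime divisor $P$ over $X$ we write $\nu_P$ for its valuation
and $A_X(P)$ for its {\it log} discrepancy. For singularities of pairs
we follow [14].

\subsection{The main result}

{\bf Theorem 1.} {\it Let $F$ be a Fano--Mori variety of dimension at
least $3$. Suppose that $F$ is birationally superrigid, or
birationally rigid with countable group $\Bir F$. The following are
equivalent.

{\rm (i)} $\lct(F)\geq1$.

{\rm (ii)} All powers $F^k$ are birationally rigid.

{\rm (iii)} No power $F^k$ has a rationally connected fibration over
$\PP^1$.

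{\rm (iv)} Every Fano variety birational to a power of $F$ has
$\lct\geq1$.

{\rm (v)} Every smooth variety that is birational to $F$ and carries a
non-constant regular function has non-negative logarithmic Kodaira
dimension.}

Conditions (iii) and (v) depend only on the field ${\mathbb C}(F)$.
The implication (i)$\Rightarrow$(ii) is in essence the product theorem
of Pukhlikov [18], as extended by Cheltsov [2]. Our contribution is the
converse, together with the other characterizations.

{\bf Corollary 1.} {\it If $F$ is as in Theorem 1 and $\lct(F)\geq1$,
then every Fano variety birational to a power of $F$ is K-stable.}

Indeed, a Fano variety of dimension $n$ with $\lct>n/(n+1)$ is K-stable
[15]. By [18, Theorem 2], the corollary applies to a general
hypersurface of degree $M\geq6$ in $\PP^M$.

\subsection{Varieties with threshold less than one}

The main step towards Theorem 1 needs no rigidity assumption.

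{\bf Theorem 2.} {\it Let $F$ be a Fano variety with $\lct(F)<1$.
There is a number $\gamma>0$ with the following properties.

{\rm (i)} Whenever $1\leq m\leq\gamma k$, the variety $F^k$ has a
rationally connected fibration over $\PP^m$.

{\rm (ii)} Suppose that $F$ is a Fano--Mori variety without non-trivial
rationally connected fibrations. Then for all large $k$ the variety
$F^k$ is not birationally rigid. It is birational to a Fano--Mori
variety $Z$ with $-K_Z\sim_\Q\iota L$, where $L$ is an ample Cartier
divisor and $\iota\geq\gamma k$.}

In examples the construction is explicit.

{\bf Corollary 2.} {\it Let $F\subset\PP^M$ be the Fermat hypersurface
of degree $M\geq4$. If $k\geq(M-1)m$, then $F^k$ has a rationally
connected fibration over $\PP^m$.}

These hypersurfaces are birationally superrigid [6,10]. So the cube of
the Fermat quartic threefold already shows that Conjecture 1 of [18]
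does not hold as stated.

\subsection{Outline of the proof and plan of the paper}

We compactify the $k$-th power of an affine model of $F$ by one prime
divisor instead of $k$ divisors. The data needed for this are as
follows.

{\bf Definition 2.} Let $R=\bigoplus_{m\geq0}R_m$ be a normal finitely
generated graded $\mathbb C$-domain, and $0\neq u\in R_1$. Put
$$
C=\Spec R,\quad C_0=\Spec R/uR,\quad U=\Spec R/(u-1),\quad S=\Spec R_0,
$$
so that $C\setminus C_0=U\times\Gm$. We call $(R,u)$ a {\it log terminal
cone at infinity} for $U$ if the following hold.

$(C1)$ The variety $S$ is rationally connected, and the general fiber
of $U\to S$ is irreducible.

$(C2)$ The scheme $C_0$ is a normal klt variety. There are homogeneous
elements $g,h\notin uR$ of degrees $N$ and $N+1$, for some $N\geq1$.

$(C3)$ There are an integer $r\geq1$, a number $a>0$ with
$ra\in\mathbb Z$, and a rational $r$-canonical form $\eta$ on $U$ such
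that $u^{r(1+a)}\eta\wedge(du/u)^{\otimes r}$ generates
${\cal O}_C(rK_C)$.

{\bf Proposition 1.} {\it A Fano variety $F$ with $\lct(F)<1$ is
birational to an affine variety $U$ with a log terminal cone at
infinity. If $F$ is a Fano--Mori variety without non-trivial rationally
connected fibrations, then we may take $S$ to be a point and
$U=F\setminus D$, where $D$ is a prime divisor.}

Given $(R,u)$, form the $k$-fold tensor product
$$
R^{[k]}=R\otimes_{{\mathbb C}[u]}\dots\otimes_{{\mathbb C}[u]}R,
\qquad Z=\Proj R^{[k]}.
$$
The variety $Z$ is the union of $U^k$ and a prime divisor $J=\{u=0\}$.
We shall see that $-K_Z\sim_\Q(1+ka)J$: the contributions of the
factors to the index add up. Their contributions to log discrepancies
along $J$ add up as well. This leads to the next two statements.

{\bf Proposition 2.} {\it Let $f_1,\dots,f_s\in R_d\setminus uR$, where
$d\geq1$. Let $c_1,\dots,c_s$ be positive rational numbers with sum
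$\lambda$, such that $(C_0,\sum c_j\dv f_j)$ is klt. Suppose that
$$
1\leq m<k,\qquad m\leq k\lambda+\frac1d,\qquad md<1+ka.
$$
Pull back the functions $f_j/u^d$ to $U^k$ from all the factors. Then
$m$ general linear combinations of these pull-backs define a rationally
connected fibration $U^k\to\Aff^m$.}

{\bf Proposition 3.} {\it If $U$ is terminal, then $Z$ is terminal for
all large $k$.}

Section 1 contains the proof of Proposition 1. Propositions 2 and 3,
Theorem 2 and Corollary 2 are proved in Section 2, and Theorem 1 in
Section 3.

\subsection{Remarks}

(i) When $\lct(F)<1$, we do not classify the rationally connected
fibrations on $F^k$. By Theorem 2, the variety $F^{k+1}$ is fibered
over $F\times\PP^m$ for $m\leq\gamma k$. A classification for all $k$
would therefore include one for all the varieties $F\times\PP^m$. Nor
do we decide whether the powers of a rigid variety are always
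non-rational.

(ii) Our results concern products with sufficiently many factors.
They do not settle the case of two factors.

(iii) In Theorem 1, countability of $\Bir F$ is used only to prove
(i)$\Rightarrow$(ii). Each of (ii)--(v) implies (i) for every
birationally rigid $F$.

\subsection{Historical remarks}

The product theorem of [18] was extended to singular and to rigid
factors in [2]; see the survey in [5, \S1]. The role of countability
was clarified by Koll\'ar [12]. The condition $\lct\geq1$ has since been
checked for many varieties, for instance in [2,4,7,19]. Smooth
superrigid varieties that violate it are also plentiful [4]. Stibitz and
Zhuang [20] related superrigidity and the threshold in another way: a
superrigid Fano variety with $\lct\geq1/2$ is K-stable.

Several known ideas enter our proof. The extraction of a plt divisor
from the inequality $\lct<1$ follows the theory of weakly exceptional
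singularities; see Prokhorov [16]. Complements of plt divisors in log
Fano varieties of Picard number one were studied by Cheltsov, Dubouloz
and Park [3] under the name of affine Fano varieties. Log terminal
cones at infinity occur in the theory of affine Calabi--Yau varieties;
see, for example, Wu [21]. The additivity of discrepancies is of
Thom--Sebastiani type. What we add is the use of the fiber powers
$R^{[k]}$ to produce new birational models of $F^k$.

\section{The cone at infinity}

Our goal here is Proposition 1.

\subsection{Graded rings}

Let $R$ be a normal finitely generated graded $\mathbb C$-domain.
Suppose that $0\neq u\in R_1$ generates a prime ideal, and that
$g,h\notin uR$ are homogeneous of degrees $N\geq1$ and $N+1$. Put
$C=\Spec R$ and $Z=\Proj R$, and let $J\subset Z$ be the prime divisor
$\{u=0\}$. Let $\ell$ be a common multiple of the degrees of a finite
set of homogeneous generators of $R$ over $R_0$, all of positive
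degree. For $0\neq f\in R_e$ put
\begin{equation}\label{phi}
\Phi(f)=\dv(f/u^e)+eJ .
\end{equation}
The following facts are standard.

{\bf Lemma 1.} {\it {\rm (i)} The divisors $\Phi(f)$ are effective, and
$\ell J$ is Cartier and ample.

{\rm (ii)} A rational $r$-canonical form $\xi$ on $Z$ has divisor $-bJ$
if and only if $u^b\xi\wedge(du/u)^{\otimes r}$ generates
${\cal O}_C(rK_C)$.

{\rm (iii)} Suppose that such a form exists, and let $c_j\geq0$. If the
pair $(C,\dv u+\sum c_j\dv f_j)$ is plt, where the $f_j$ are
homogeneous, then so is $(Z,J+\sum c_j\Phi(f_j))$.}

{\bf Proof.} The set $\{u=gh=0\}$ has codimension at least two in $C$,
and likewise in $Z$. Its complement in $C$ is covered by the charts
$\{u\neq0\}$ and $\{gh\neq0\}$. Each chart has a unit $v$ of degree
one, namely $u$ or $h/g$. It is therefore the product of $\Gm$ and an
open subset of $Z$. There $u/v$ is an equation of $J$ and $f/v^e$ is an
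equation of $\Phi(f)$. Moreover,
$$
u^b\xi\wedge(du/u)^{\otimes r}=v^b\,(u/v)^b\xi\wedge(dv/v)^{\otimes r}.
$$
This proves (ii) and the first claim of (i).

The affine sets $D_+(p)$ with $p\in R_\ell$ cover $Z$, and $u^\ell/p$ is
an equation of $\ell J$ on $D_+(p)$. This proves the rest of (i).

For such $p$ put $T=\{p=1\}\subset C$. The action map
$\Gm\times T\to\{p\neq0\}$ is \'etale, so the pair in (iii) restricts
to a plt pair on $T$. The map $T\to D_+(p)$ is the quotient by
$\mu_\ell$. By the description of the charts, it is \'etale in
codimension one and the two boundaries correspond to each other. Now
(iii) follows from [14, Proposition 5.20]. Q.E.D.

\subsection{A Mori fiber space with a boundary}

{\bf Lemma 2.} {\it Let $F$ be a Fano variety with $\lct(F)<1$. There
are a normal variety $X$ birational to $F$, a projective contraction
$X\to S$ onto a rationally connected affine variety of smaller
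dimension, a prime divisor $E\subset X$ and a rational number $a>0$
such that
\begin{equation}\label{bdry}
E\mbox{ is $\Q$-Cartier and ample},\quad (X,E)\mbox{ is plt},\quad
K_X+(1+a)E\sim_\Q0 .
\end{equation}
If $F$ is a Fano--Mori variety without non-trivial rationally connected
fibrations, then $S$ is a point and $X\setminus E\cong F\setminus D$ for
a prime divisor $D\subset F$.}

{\bf Proof.} Choose an effective $\Delta\sim_\Q tH$ with $t<1$ such
that $(F,\Delta)$ is not klt. We first perturb it so that it has a
single log canonical place.

Take a log resolution $\pi\colon W\to F$ and a $\Q$-divisor
$G=\sum g_jP_j$ with all $g_j>0$, such that $\pi^*H-G$ is ample. We
arrange that $\sum P_j$ has simple normal crossings and contains the
exceptional divisors and the strict transform of $\Delta$. Let
$G'\sim_\Q\pi^*H-G$ be a general effective divisor with small
coefficients, and put $\Delta'=\pi_*(G+G')\sim_\Q H$. Then
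$\pi^*\Delta'=G+G'$. Fix a rational number $0<\delta<1-t$ and put
$$
\theta=\min_j\frac{A_F(P_j)}{\nu_{P_j}(\Delta)+\delta g_j}<1 .
$$
After a small change of the $g_j$, the minimum is attained at exactly
one divisor $E=P_j$. Let $\Theta\sim_\Q(1-\theta(t+\delta))H$ be a
general effective divisor with small coefficients, and set
$B=\theta(\Delta+\delta\Delta')+\Theta$. Then $K_F+B\sim_\Q0$, the pair
$(F,B)$ is log canonical, and $E$ is the only divisor over $F$ with log
discrepancy zero.

By [1, Corollary 1.4.3] there is a projective birational morphism
$Y\to F$, with $Y$ $\Q$-factorial, whose only exceptional divisor is
$E$. (If $E$ lies on $F$, it has no exceptional divisors.) Write the
pull-back of $K_F+B$ as
$$
K_Y+E+\Gamma\sim_\Q0 .
$$
The divisor $\Gamma$ is effective. It is big, because it contains the
pull-back of $\Theta$. The pair $(Y,\Gamma)$ is klt, and
$K_Y+\Gamma\sim_\Q-E$ is not pseudoeffective. By [1, Corollary 1.3.3],
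a $(K_Y+\Gamma)$-minimal model program ends with a Mori fiber space
$\bar X\to\bar S$. We keep the letters $E$, $\Gamma$ for the transforms
on $\bar X$.

The divisor $E$ is positive on every extremal ray of this program. So
it is never contracted, and it is ample over $\bar S$. Every step is
crepant for $K+E+\Gamma$. Hence $(\bar X,E+\Gamma)$ is plt, and so is
$(\bar X,E)$. Since $\Gamma$ is big and the relative Picard number is
one, $\Gamma$ is numerically equivalent over $\bar S$ to $aE$ for some
rational $a>0$. By the contraction theorem [14, Theorem 3.7],
$\Gamma-aE$ is $\Q$-linearly trivial over a non-empty affine open set
$S\subset\bar S$. Its preimage $X$ satisfies (\ref{bdry}). Log terminal
log Fano varieties are rationally connected [9,22]. This applies to $F$,
hence to $S$, and also to the general fiber of $X\to S$.

Now let $F$ be as in the last sentence of the lemma. Then $\bar S$ is a
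point and $\rho(X)=1$. If $E$ lies on $F$, then $X=Y=F$ and we take
$D=E$. Otherwise $\rho(Y)=2$, so the program contracts exactly one
prime divisor $D$, and $D\neq E$. The varieties $X\setminus E$ and
$F\setminus D$ are normal and affine, and their prime divisors define
the same valuations of ${\mathbb C}(F)$. Therefore their coordinate
rings coincide. Q.E.D.

\subsection{Proof of Proposition 1}

Take $X$, $E$, $S$, $a$ from Lemma 2. Put $U=X\setminus E$ and
$$
R=\bigoplus_{m\geq0}H^0(X,{\cal O}_X(mE))\,u^m\subset{\cal O}(U)[u].
$$
This ring is normal and finitely generated, with $\Proj R=X$,
$R_0={\cal O}(S)$ and $R/(u-1)={\cal O}(U)$. Thus $(C1)$ holds. The ring
$R/uR$ is the graded ring of the valuation $\nu_E$ on ${\cal O}(U)$, so
it is a domain. The sheaves ${\cal O}_X(mE)$ are globally generated for
all large $m$, which gives $g$ and $h$. So Lemma 1 applies with $Z=X$ and
$J=E$, and its part (ii) turns (\ref{bdry}) into $(C3)$.

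It remains to see that $C_0$ is normal and klt. This is the usual
computation for cones; compare [13, \S3.1]. Let
$C'=C/\mu_\ell=\Spec\bigoplus R_{\ell m}$, and let $E'\subset C'$ be the
image of $C_0$. Let $p\colon X^+\to X$ be the total space of the line
bundle ${\cal O}_X(-\ell E)$, with zero section $X_0$. There is a proper
birational morphism $X^+\to C'$ that contracts $X_0$ onto $S$. We have
$K_{X^+}+X_0\sim p^*K_X$ and $X_0\sim-\ell p^*E$. Hence
$$
K_{X^+}+p^*E+\Bigl(1-\frac a\ell\Bigr)X_0\sim_\Q p^*(K_X+(1+a)E)\sim_\Q0,
$$
and the left-hand side is the crepant pull-back of $K_{C'}+E'$.

Locally over $X$, this pair is the product of $(X,E)$ and
$(\Aff^1,(1-a/\ell)\cdot0)$. Since $a>0$, every divisor other than
$p^*E$ has positive log discrepancy. Thus $(C',E')$ is plt. The map
$C\to C'$ is \'etale in codimension one, so $(C,C_0)$ is plt
[14, Proposition 5.20]. The Cartier divisor $C_0$ is then normal and
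klt [14, Theorem 5.50, Proposition 5.51]. Q.E.D.

\section{Fiber powers of the cone}

Throughout Sec. 2.1--2.3, $(R,u)$ is a log terminal cone at infinity
for $U$. Put $C^{[k]}=\Spec R^{[k]}$. For $f\in R$ let $f^{(i)}$ be its
copy in the $i$-th factor of $R^{[k]}$. We choose $\ell$ for the ring $R$
as in Sec. 1.1. The same $\ell$ serves for all the rings $R^{[k]}$.

\subsection{Index and discrepancies}

{\bf Lemma 3.} {\it The ring $R^{[k]}$ satisfies the assumptions of
Sec. 1.1, and
\begin{equation}\label{index}
-K_Z\sim_\Q(1+ka)J .
\end{equation}
Let $f_j\in R\setminus uR$ be homogeneous and $c_j\geq0$ rational, and
suppose that $(C_0,\sum c_j\dv f_j)$ is klt. Then every prime divisor
$P\neq J$ over $Z$ satisfies
\begin{equation}\label{key}
A_Z(P)>\nu_P(J)+\sum_{i=1}^k\sum_jc_j\,\nu_P\bigl(\Phi(f_j^{(i)})\bigr).
\end{equation}
In particular, $Z$ is klt.}

{\bf Proof.} The morphism $u\colon C\to\Aff^1$ is flat, hence so is
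$u\colon C^{[k]}\to\Aff^1$. Over $\Gm$ the latter is the projection
$U^k\times\Gm\to\Gm$, and its fiber over $0$ is the normal variety
$C_0^k$. So $C^{[k]}$ is a normal variety and $u$ generates a prime
ideal. The elements $g^{(1)}$, $h^{(1)}$ do not lie in this ideal.

Let $C^\circ\subset C$ be the smooth locus of the morphism $u$. It
contains $U_{\rm reg}\times\Gm$ and the smooth locus of $C_0$. By
$(C3)$, the form $u^{ra}\eta$ generates
$\omega^{\otimes r}_{C^\circ/\Aff^1}$. Let $\eta_k$ be the exterior
product of $k$ copies of $\eta$, a form on $U^k$. Then $u^{kra}\eta_k$
generates the $r$-th power of the relative canonical sheaf on the
$k$-fold fiber power of $C^\circ$. The complement of this fiber power in
$C^{[k]}$ has codimension at least two. Therefore
$$
u^{r(1+ka)}\eta_k\wedge(du/u)^{\otimes r}
$$
generates ${\cal O}(rK_{C^{[k]}})$, and Lemma 1(ii) gives (\ref{index}).

Put $\Delta=\sum_{i,j}c_j\dv f_j^{(i)}$. Its restriction to $C_0^k$
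defines a product of klt pairs, which is klt. By inversion of adjunction
[14, Theorem 5.50], the pair $(C^{[k]},C_0^k+\Delta)$ is plt in a
neighbourhood of $C_0^k$. This pair is $\Gm$-invariant, and the closure
of every orbit meets $C_0^k$. So it is plt everywhere. By Lemma 1(iii),
the pair $(Z,J+\sum_{i,j}c_j\Phi(f_j^{(i)}))$ is plt. All the
coefficients of its boundary, except that of $J$, are less than one.
This is (\ref{key}). Q.E.D.

\subsection{Rationally connected fibrations}

{\bf Proof of Proposition 2.} Let $\Lambda$ be the linear system on $Z$
spanned by $dJ$ and the divisors $\Phi(f_j^{(i)})$. A general fiber of
the map in question is the intersection of $U^k$ with $m$ general
members of $\Lambda$.

The subset $\{u=f_1^{(1)}=\dots=f_1^{(k)}=0\}$ of $C^{[k]}$ is the $k$-th
power of a divisor in $C_0$. Hence
\begin{equation}\label{bs}
\mathop{\rm codim}\nolimits_Z\Bs\Lambda\geq k+1\geq m+2 .
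\end{equation}
Next, every prime divisor $P$ over $Z$ satisfies
\begin{equation}\label{klt}
A_Z(P)>m\,\nu_P(\Lambda).
\end{equation}
If $\nu_P(\Lambda)=0$, this holds because $Z$ is klt. Otherwise
$P\neq J$, and (\ref{key}) gives
$A_Z(P)>(1/d+k\lambda)\nu_P(\Lambda)$.

Let $\pi\colon W\to Z$ be a log resolution of $Z$ and $\Lambda$ that is
an isomorphism outside $\Sing Z\cup\Bs\Lambda$. The strict transform
$\Lambda_W$ is free. By (\ref{index}),
\begin{equation}\label{adj}
K_W+m\Lambda_W+\Delta_W\sim_\Q-(1+ka-md)\,\pi^*J,
\end{equation}
where $\Delta_W=\sum(1-A_Z(P)+m\nu_P(\Lambda))P$, the sum being taken
over the exceptional divisors. By (\ref{klt}), its coefficients are less
than one.

Let $G\subset W$ be the intersection of $m$ general members of
$\Lambda_W$, and $G_\sigma$ its fiber over a general point
$\sigma\in S^k$. The function $f_1/u^d$ is transcendental over
${\mathbb C}(S)$, because it has a pole along the divisor
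$\{u=0\}\subset\Proj R$, which dominates $S$. Its $k$ copies are
therefore algebraically independent on a general fiber of $U^k\to S^k$.
Since $m<k$, Bertini's theorem shows that $G$ and $G_\sigma$ are
non-empty, smooth and irreducible. The variety $G_\sigma$ is projective,
and $\Delta_W$ restricts to a divisor with simple normal crossings on
it.

Let $G'$ be the normalization of $\pi(G_\sigma)$. By (\ref{bs}) and the
generality of our choices, $\Sing Z\cup\Bs\Lambda$ meets $\pi(G_\sigma)$
in codimension at least two. So $G_\sigma\to G'$ is birational, and
$\Delta_W|_{G_\sigma}$ is exceptional for it. Applying adjunction to
(\ref{adj}), we find that
$$
-K_{G'}\sim_\Q(1+ka-md)J|_{G'}
$$
and that $K_{G_\sigma}+\Delta_W|_{G_\sigma}$ is the crepant pull-back of
$K_{G'}$. Thus $G'$ is a klt Fano variety. It is rationally connected by
[9,22].

The variety $G$ is fibered over the rationally connected variety $S^k$
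with rationally connected general fiber. By [8] it is rationally
connected. Finally, $G$ is birational to the general fiber of
$U^k\to\Aff^m$. Q.E.D.

\subsection{Terminal singularities}

{\bf Proof of Proposition 3.} Choose a rational $\varepsilon>0$ such that
$(C_0,\varepsilon\dv(gh))$ is klt, and let $k\geq\ell/\varepsilon$. Let $P$
be an exceptional divisor over $Z$. We must show that $A_Z(P)>1$. As
$U^k$ is terminal, we may assume that $t=\nu_P(J)>0$. If $t$ is an
integer, then (\ref{key}) gives $A_Z(P)>t\geq1$.

Suppose that $t$ is not an integer. By (\ref{phi}), for every $i$,
$$
\nu_P(\Phi(h^{(i)}))-\nu_P(\Phi(g^{(i)}))\in t+{\mathbb Z}.
$$
So these two numbers are not both zero. Both are non-negative, and both
lie in $\frac1\ell\mathbb Z$ because $\ell J$ is Cartier. Their sum is
therefore at least $1/\ell$. In this way each of the $k$ factors
contributes to (\ref{key}), and $A_Z(P)>k\varepsilon/\ell\geq1$. Q.E.D.

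\subsection{Proof of Theorem 2}

Take $(R,u)$ from Proposition 1 and $\varepsilon$ as in Sec. 2.3. Put
$d=2N+1$ and choose
$$
0<\gamma<\min\{1,\ \varepsilon,\ a/d,\ a/\ell\}.
$$
Part (i) is Proposition 2 with $s=1$, $f_1=gh$ and $c_1=\varepsilon$.

In the situation of (ii), $S$ is a point and $U=F\setminus D$. So $Z$ is
projective, and it is terminal for large $k$ by Proposition 3. The group
$\Cl(U^k)=(\Cl F/{\mathbb Z}D)^{\oplus k}$ is torsion. Hence every Weil
divisor on $Z$ is $\Q$-linearly equivalent to a multiple of the
$\Q$-Cartier divisor $J$. Thus $Z$ is $\Q$-factorial with Picard number
one. By (\ref{index}) it is a Fano--Mori variety, and we may take
$L=\ell J$ and $\iota=(1+ka)/\ell$.

It remains to disprove rigidity. Fix $e$ such that the functions in
$u^{-e}R_e$ generate the field ${\mathbb C}(U)$ and $R_e\not\subset uR$.
For every $k$ the system $\Sigma=|eJ|$ is then movable and defines a
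birational map onto its image. By (\ref{index}),
$$
c_{\rm virt}(\Sigma)\leq\frac{e}{1+ka}.
$$
On the other hand, there is $n_0>0$ such that every non-zero effective
Weil divisor on $F$ has class $nH$ with $n\geq n_0$. A movable system on
$F^k$ that defines a birational map is non-trivial along each factor. By
(\ref{min}) it has $c\geq n_0$. Once $e/(1+ka)<n_0$, no birational
transform of $\Sigma$ on $F^k$ satisfies $c=c_{\rm virt}$. Q.E.D.

\subsection{Fermat hypersurfaces}

{\bf Proof of Corollary 2.} Write $F$ as
$x_0^M-x_1^M+x_2^M+\dots+x_M^M=0$, and let $U$ be the chart $x_0-x_1=1$.
Give the variables $u,y_0,y_1,\dots,y_{M-1}$ the degrees
$1,M,M-1,\dots,M-1$. Let $C$ be the hypersurface
$$
\frac{(y_0+u^M)^M-y_0^M}{u^M}+y_1^M+\dots+y_{M-1}^M=0,
$$
which is weighted homogeneous of degree $M(M-1)$. Setting $u=1$ gives
$U$. Setting $u=0$ gives the normal variety
$$
C_0=\{My_0^{M-1}+y_1^M+\dots+y_{M-1}^M=0\}.
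$$
So $C$ is normal. We take $g=y_1$ and $h=y_0$. The Poincar\'e residue
generates ${\cal O}_C(K_C)$ and has weight
$1+M+(M-1)^2-M(M-1)=2$. Hence $(C3)$ holds with $r=a=1$.

The variety $C_0$ is a cyclic cover of $\Aff^{M-1}$ of degree $M-1$,
branched along the Fermat cone $B$. Consider the pair
$$
\Bigl(\Aff^{M-1},\ \frac{M-2}{M-1}B+\frac{\lambda}{M-1}
\sum_{j\geq1}\dv y_j\Bigr).
$$
The blow-up of the origin is a log resolution, and its exceptional
divisor has log discrepancy $\frac1{M-1}-\lambda$. So
$(C_0,\frac\lambda{M-1}\sum_{j\geq1}\dv y_j)$ is klt for
$0\leq\lambda<\frac1{M-1}$. Now apply Proposition 2 with $f_j=y_j$,
$d=M-1$ and $\lambda$ close to $\frac1{M-1}$. Q.E.D.

For $M=4$ and $k=3$ the pencil is given by the function
$$
\sum_{i=1}^3\frac{L_i(x_2^{(i)},x_3^{(i)},x_4^{(i)})}{x_0^{(i)}-x_1^{(i)}},
$$
where $L_1,L_2,L_3$ are general linear forms.

\section{The criterion for rigidity of powers}

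We turn to Theorem 1. From now on $F$ satisfies its hypotheses.

\subsection{The case $\lct(F)\geq1$}

In this subsection we assume (i) and deduce (ii). The argument is
Pukhlikov's [18, \S1], with the modification for rigid factors from [2].
We give it because we need the statement in terms of thresholds for
singular $F$.

{\bf Lemma 4.} {\it Let $\Sigma$ be a movable system on $F$ of class
$nH$ with $c_{\rm virt}(\Sigma)=n$. Then the pair $(F,\frac1n\Sigma)$ is
canonical.}

{\bf Proof.} On a resolution $\pi\colon W\to F$ write
$K_W+\frac1n\Sigma_W\sim_\Q\sum e_jP_j$, where the $e_j$ are the
discrepancies of the exceptional divisors $P_j$. This class is
pseudoeffective. So for every rational $\delta>0$ the class
$\delta\pi^*H+\sum e_jP_j$ is big. Hence there is an effective
$D\sim_\Q\delta H$ with $\pi^*D+\sum e_jP_j\geq0$. By (i),
$-e_j\leq\nu_{P_j}(D)\leq\delta A_F(P_j)$. Let $\delta$ tend to zero.
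Q.E.D.

{\bf Lemma 5.} {\it Let $\Sigma$ be a movable system on $V=F^k$ of class
$\sum n_iH_i$, with all $n_i>0$. Let $\Sigma_i$ be its restriction to a
general fiber of the projection that forgets the $i$-th factor. If all
the pairs $(F,\frac1{n_i}\Sigma_i)$ are canonical, then
$c_{\rm virt}(\Sigma)=c(\Sigma)$.}

{\bf Proof.} We use induction on $k$, the case $k=1$ being clear. We may
assume that $n=n_1$ is the least of the $n_i$. Given a resolution
$W\to V$, we must show that $K_W+\frac1n\Sigma_W$ is pseudoeffective.

Write $V=F\times Q$. The restriction to ${\mathbb C}(Q)$ of a divisorial
valuation is either trivial or a multiple of a divisorial valuation.
So there is a resolution $Q^+\to Q$ such that, on $V^+=F\times Q^+$, the
centre of every exceptional divisor of $W\to V$ dominates either $Q^+$
or a prime divisor of $Q^+$. Let $\Sigma^+$ be the strict transform on
$V^+$, and $\Sigma'$ its restriction to $\{z\}\times Q^+$ for a general
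$z\in F$. Then
$$
K_{V^+}+\tfrac1n\Sigma^+\equiv{\rm pr}_2^*\bigl(K_{Q^+}+\tfrac1n\Sigma'\bigr).
$$
The system $\Sigma'$ is the strict transform of $\Sigma|_{\{z\}\times Q}$,
which satisfies the assumptions of the lemma. By induction, this class
is pseudoeffective.

We claim that every exceptional divisor $P$ of $W\to V$ has non-negative
discrepancy for $(V^+,\frac1n\Sigma^+)$. If its centre dominates $Q^+$,
this follows from the assumption on $\Sigma_1$. Suppose that the centre
dominates a prime divisor $T\subset Q^+$. A general $D\in\Sigma^+$ does
not contain $F\times T$. So for a general $t\in T$ it restricts to an
effective divisor $D_t\sim_\Q nH$ on $F\times\{t\}$. By (i), the pair
$(F,\frac1nD_t)$ is log canonical. By inversion of adjunction for log
canonicity [11], $(V^+,\frac1nD+F\times T)$ is log canonical near
$F\times\{t\}$. Therefore
$$
A_{V^+}(P)-\tfrac1n\nu_P(D)\geq\nu_P(F\times T)\geq1,
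$$
which proves the claim.

Pull back $K_{V^+}+\frac1n\Sigma^+$ to a common resolution of $V^+$ and
$W$, and push it forward to $W$. By the claim, $K_W+\frac1n\Sigma_W$ is
the sum of the resulting pseudoeffective class and an effective divisor.
Q.E.D.

Now let $\Sigma$ be any movable system on $F^k$. If some $n_i$ is zero,
then $c(\Sigma)=c_{\rm virt}(\Sigma)=0$. Suppose that all $n_i$ are
positive. If $F$ is superrigid, Lemmas 4 and 5 apply at once, so $F^k$ is
superrigid.

Suppose that $F$ is rigid and $\Bir F$ is countable, and fix $i$. By
Lemma 4, the restriction of $\Sigma$ to a general fiber in the $i$-th
direction is carried by some element of $\Bir F$ to a system that gives
a canonical pair. Since $\mathbb C$ is uncountable, a single element
$\chi_i$ works for a Zariski dense set of fibers. It then works for the
general fiber, as one sees on a log resolution of the transformed system
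on $F^k$. The transform of $\Sigma$ by $\chi_1\times\dots\times\chi_k$
satisfies the assumptions of Lemma 5. This proves (ii).

\subsection{The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i)}

Assume (ii), and suppose that $k$ is the least number for which $F^k$ has
a rationally connected fibration over $\PP^1$. The corresponding pencil
has $c_{\rm virt}=0$. After a birational self-map of $F^k$ it has $c=0$,
so some $n_i$ vanishes by (\ref{min}). Then $k\geq2$ and the pencil is
pulled back from $F^{k-1}$. The general member of the pencil on $F^{k-1}$
is the image of a rationally connected variety. This contradicts the
choice of $k$, and (iii) follows.

Assume (iii). If a Fano variety birational to $F^j$ had $\lct<1$, then
Theorem 2(i) would give a rationally connected fibration of $F^{jk}$ over
$\PP^1$ for large $k$. So (iv) holds. Finally, (i) is a special case of
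(iv).

\subsection{Open models}

It remains to compare (i) and (v). Suppose that $\lct(F)<1$, and take
$(X,E)$ from Lemma 2. Since $F$ is rigid, $X$ is projective. The smooth
locus $U'$ of the affine variety $X\setminus E$ has non-constant regular
functions. Choose a resolution $W\to X$ that is an isomorphism over $U'$,
such that $B=W\setminus U'$ is a divisor with simple normal crossings. The
push-forward of $K_W+B$ is $K_X+E\sim_\Q-aE$. So $U'$ has logarithmic
Kodaira dimension $-\infty$, and (v) fails.

Conversely, assume (i). Let $U'$ be a smooth variety birational to $F$,
with a non-constant regular function $f$. Let $\Sigma$ be the pencil on
$F$ defined by $f$, and $nH$ its class. By rigidity and Lemma 4, we can
choose the birational map between $U'$ and $F$ so that
$(F,\frac1n\Sigma)$ is canonical. Take a resolution $\pi\colon W\to F$ on
which $f$ becomes a morphism to $\PP^1$. We may assume that there is a
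divisor $B\subset W$ with simple normal crossings such that $W\setminus B$
is proper and birational over $U'$. Then $f^{-1}(\infty)\subset B$.

Let $D_\infty\in\Sigma$ be the member that corresponds to $\infty$. Since
$K_F+\frac1nD_\infty\sim_\Q0$, we have
$$
K_W\sim_\Q\sum_P\Bigl(A_F(P)-1-\frac1n\nu_P(D_\infty)\Bigr)P,
$$
where $P$ runs over the prime divisors of $W$. By (i), every coefficient
is at least $-1$. If $P\not\subset f^{-1}(\infty)$, then
$\nu_P(D_\infty)=\nu_P(\Sigma)$, so the coefficient of $P$ is
non-negative. Hence $K_W+B$ is $\Q$-linearly equivalent to an effective
divisor, which is (v). Theorem 1 is proved. Q.E.D.

{\small
\section*{References}

\begin{enumerate}
\item Birkar C., Cascini P., Hacon C. and McKernan J., Existence of
minimal models for varieties of log general type, J. Amer. Math. Soc.
{\bf 23} (2010), 405--468.

\item Cheltsov I., Fano varieties with many selfmaps, Adv. Math.
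{\bf 217} (2008), 97--124.

\item Cheltsov I., Dubouloz A. and Park J., Super-rigid affine Fano
varieties, Compos. Math. {\bf 154} (2018), 2462--2484.

\item Cheltsov I., Park J. and Won J., Log canonical thresholds of
certain Fano hypersurfaces, Math. Z. {\bf 276} (2014), 51--79.

\item Cheltsov I. and Shramov C., Log canonical thresholds of smooth Fano
threefolds, Russian Math. Surveys {\bf 63} (2008), 859--958.

\item de Fernex T., Birationally rigid hypersurfaces, Invent. Math.
{\bf 192} (2013), 533--566; erratum, {\bf 203} (2016), 675--680.
(For general hypersurfaces see [17].)

\item Eckl T. and Pukhlikov A.V., On the global log canonical threshold
of Fano complete intersections, arXiv:1412.4952.

\item Graber T., Harris J. and Starr J., Families of rationally connected
varieties, J. Amer. Math. Soc. {\bf 16} (2003), 57--67.

\item Hacon C. and McKernan J., On Shokurov's rational connectedness
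conjecture, Duke Math. J. {\bf 138} (2007), 119--136.

\item Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and
counterexamples to the L\"uroth problem, Mat. Sb. {\bf 86} (1971),
140--166.

\item Kawakita M., Inversion of adjunction on log canonicity, Invent.
Math. {\bf 167} (2007), 129--133.

\item Koll\'ar J., Birational rigidity of Fano varieties and field
extensions, Proc. Steklov Inst. Math. {\bf 264} (2009), 96--101.

\item Koll\'ar J., Singularities of the minimal model program, Cambridge
University Press, 2013.

\item Koll\'ar J. and Mori S., Birational geometry of algebraic
varieties, Cambridge University Press, 1998.

\item Odaka Y. and Sano Y., Alpha invariant and K-stability of $\Q$-Fano
varieties, Adv. Math. {\bf 229} (2012), 2818--2834.

\item Prokhorov Yu.G., Blow-ups of canonical singularities, in: Algebra
(Moscow, 1998), de Gruyter, 2000, 301--317.

\item Pukhlikov A.V., Birational automorphisms of Fano hypersurfaces,
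Invent. Math. {\bf 134} (1998), 401--426.

\item Pukhlikov A.V., Birational geometry of Fano direct products, Izv.
Math. {\bf 69} (2005), no. 6, 1225--1255.

\item Pukhlikov A.V., Explicit examples of birationally rigid Fano
varieties, Mosc. Math. J. {\bf 7} (2007), no. 3, 543--560.

\item Stibitz C. and Zhuang Z., K-stability of birationally superrigid
Fano varieties, Compos. Math. {\bf 155} (2019), 1845--1852.

\item Wu Y., On polarizations of affine Calabi--Yau varieties,
arXiv:2610.32036.

\item Zhang Q., Rational connectedness of log $\Q$-Fano varieties, J.
Reine Angew. Math. {\bf 590} (2006), 131--142.
\end{enumerate}
}

\end{document}
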